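\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{examples}[theorem]{Examples}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\def\<{\langle}
\def\>{\rangle}
\def\d{\partial}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Generic submanifolds have no genuine deformations below the Janet dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
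\maketitle

\section{Introduction}

A Euclidean hypersurface with at least three nonzero principal curvatures is
rigid, and the deformable ones have been known since the work of Sbrana
\cite{sb} and Cartan \cite{ca1}. Rigidity is lost as soon as the codimension
is allowed to grow, because any isometric immersion
$f\colon M^n\to\R^{n+p}$ can be composed with the many local isometric
immersions of $\R^{n+p}$ into $\R^{n+q}$, $q>p$. To set such examples aside,
Dajczer and Florit \cite{df2} call an isometric immersion
$g\colon M^n\to\R^{n+q}$ a {\em genuine deformation\/} of $f$ if on no open
subset can one write $f=F\circ j$ and $g=G\circ j$, where $j$ is an isometric
embedding into a Riemannian manifold of dimension larger than $n$ and $F$, $G$
are isometric immersions of that manifold. For $p=1$, this says that $g$ is
nowhere a composition of $f$ with an isometric immersion of an open subset of
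$\R^{n+1}$.

Genuine deformations are known to be rare when the codimensions are small
compared with $n$. Dajczer and Tojeiro \cite{dt1} proved that a hypersurface
with a genuine deformation in codimension $q\leq n-2$ has rank at most $q+1$.
Dajczer, Florit and Tojeiro \cite{dft} described those of rank two for $q=2$
(see also \cite{ff}), and Guajardo \cite{gu} treated those of rank $q+1$ under
a nondegeneracy assumption. For arbitrary $p$, criteria for $g$ to be a
composition were given in \cite{df1}, and genuine pairs were shown in
\cite{df2} to be ruled if $p+q<n$ and $\min\{p,q\}\leq 5$. Florit and
Guimar\~aes \cite{fg} removed the last restriction by allowing singular
extensions.

These results start from the Gauss equation, and this is what confines the
general theory to $p+q<n$. Already for $q=n-1$, open subsets of the round
sphere have genuine deformations that are not compositions even at the level of
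second fundamental forms (see \cite{mo} and \cite[Chapter~5]{dt2}). Since the
Gauss equation is invariant under linear changes of the tangent space, it
cannot exclude genuine deformations of any strictly convex hypersurface in that
codimension. On the other hand, the equations for $g$ remain overdetermined
until $n+q$ reaches the {\em Janet dimension\/} $n(n+1)/2$, in which every
analytic metric can be locally realized \cite{ja,ca2}. This leaves the
question of where, between codimensions $n-1$ and $n(n-1)/2$, genuine
deformations cease to be exceptional.

In this paper we show that this happens exactly at the upper end. Below the
Janet dimension, every analytic isometric immersion of a generic analytic
submanifold is, locally on an open dense subset, the restriction of an
isometric immersion of the ambient space. For smooth immersions the same holds
to infinite order along the submanifold, and it holds exactly if $q\leq n+p$.
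The submanifold may have any codimension, and the ambient space may carry any
analytic metric, of any signature. The method also shows that a generic
conformally flat metric, or a generic K\"ahler metric, requires the full Janet
dimension.

The closest earlier work in codimension quadratic in $n$ is that of Berger,
Bryant and Griffiths \cite{bbg}, which concerns $q=p$. They proved that the
isometric immersions of a given metric with general second fundamental form
depend on finitely many constants if $p\leq(n-1)(n-2)/2$, and that they are
rigid if $p\leq n$ and $n\geq 8$. For $q>p$ no such finiteness is possible,
and the task is to construct an extension. Jacobowitz \cite{jac} constructed
isometric extensions by the Cauchy--Kowalevski theorem, but for targets so
large that the equations are not overdetermined.

Two of our tools are modeled on finite-dimensional arguments. The passage of a
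stress from $g$ to a generic $f$ is the idea behind Connelly's theorem on
generic frameworks \cite{co} (see also \cite{ght}), and is a form of
Terracini's lemma. The use of stresses to test second variations comes from
the same theory \cite{cw}. We carry both out within the differential algebra of
Ritt and Kolchin \cite{ko}.

\section{The result}

We first make precise what is meant by a generic submanifold. Let $n\geq 2$,
$p\geq 1$ and $m=n+p$. Since the problem is local, we take as ambient space a
connected open subset $N\subset\R^n\times\R^p$ with coordinates $(x,z)$, and
consider graphs
$$
f\colon M\subset\R^n\to N,\qquad f(x)=(x,\varphi(x)).
$$
The indices $i,j$ run from $1$ to $n$, the indices $a,b$ from $n+1$ to $m$,
and $\mu,\nu$ from $1$ to $m$. The standard basis of $\R^m$ is denoted by
$e_\mu$.

Let $\cO$ be the ring of real analytic functions on $N$, and let
$$
\cA=\cO[\,z^a_I : |I|\geq 1\,]
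$$
be the ring of polynomials over $\cO$ in variables $z^a_I$ that stand for the
partial derivatives of $\varphi^a$. Each $P\in\cA$ determines a function
$P[\varphi]\in C^\infty(M)$. We say that an assertion holds for
{\em generic\/} $\varphi$, or $f$, if there is a nonzero $P\in\cA$ such that
it holds whenever $P[\varphi]$ does not vanish identically on any open subset.
Such maps form a residual set in the $C^\infty$ topology. If $\varphi$ is
analytic and $M$ is connected, one only asks that a finite jet of $\varphi$ at
a single point avoid a proper analytic subset.

\begin{theorem}\label{thm:main}
Let $\gamma$ be a real analytic symmetric $2$-tensor on $N$, and let
$k<n(n+1)/2$. The following holds for generic $f\colon M^n\to N$. If
$g\colon M^n\to\R^k$ is a smooth immersion with induced metric $f^*\gamma$,
then each point of an open dense subset of $M^n$ has a neighborhood $V$ on
which
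$$
g=H\circ f,
$$
where $H$ is a smooth map of a neighborhood of $f(V)$ in $N$ into $\R^k$ such
that $H^*\<\,,\,\>-\gamma$ vanishes to infinite order along $f(V)$.

Moreover, $H$ can be chosen so that $H^*\<\,,\,\>=\gamma$ in each of the
following cases:
\begin{itemize}
\item[(i)] $f$ and $g$ are analytic, and then $H$ is analytic as well;
\item[(ii)] $\gamma$ is the Euclidean metric and $k\leq 2n+p$.
\end{itemize}
\end{theorem}

The bound on $k$ is sharp for Euclidean submanifolds of every codimension.

\begin{corollary}\label{cor:sharp}
For a generic analytic submanifold $f\colon M^n\to\R^{n+p}$, the least $q$ for
which some open subset of $M^n$ admits an analytic genuine deformation in
$\R^{n+q}$ is $q=n(n-1)/2$.
\end{corollary}

A count of jets shows that a generic metric has no local isometric immersion
below the Janet dimension \cite{gr}. That count gives no such bound for metrics
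that depend on a single function. The first part of the proof of
Theorem~\ref{thm:main} does.

\begin{theorem}\label{thm:affine}
On a connected open subset of $\R^n$, let $h_0$ be an analytic symmetric
$2$-tensor, and let $\Lambda$ be a nonzero linear differential operator with
analytic coefficients that takes $\R^p$-valued functions to symmetric
$2$-tensors. For generic $\varphi$, there is no open subset on which
$h_0+\Lambda\varphi$ is induced by a smooth immersion into $\R^k$ with
$k<n(n+1)/2$.
\end{theorem}

\begin{remarks}{\em
$(i)$ Nothing is assumed about $g$. In particular, its second fundamental form
may be as degenerate as one likes. Some condition on $f$ is necessary, as the
hypersurfaces in \cite{dft} and the round sphere show.\vspace{1ex}\\
$(ii)$ Let $\gamma$ be Euclidean and $k=n+q$. If $q<p$ no map $H$ exists, and
hence no $g$. If $q=p$, then $H$ is a rigid motion. The main content of
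Theorem~\ref{thm:main} lies in the range $p<q<n(n-1)/2$, where the
deformations of $f$ always depend on arbitrary functions.\vspace{1ex}\\
$(iii)$ The proof does not produce the polynomial $P$ explicitly. We also do
not know whether $H$ can always be made exactly isometric for smooth $g$
outside case $(ii)$.}
\end{remarks}

\begin{examples}{\em
$(i)$ Taking $h_0=0$ and $\Lambda\varphi=\varphi h$ in
Theorem~\ref{thm:affine}, we see that a generic metric conformal to a given
analytic metric $h$ requires the Janet dimension. This applies to conformally
flat metrics, although their Gauss equation can be solved in codimension
$n-1$. Taking for $\Lambda\varphi$ the complex or the real Hessian of a
potential, we get the same conclusion for generic K\"ahler metrics and generic
Hessian metrics.\vspace{1ex}\\
$(ii)$ A generic spacelike hypersurface of Minkowski space requires the Janet
dimension, since the map $H$ of Theorem~\ref{thm:main} can only exist where
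$\gamma\geq 0$.\vspace{1ex}\\
$(iii)$ Hyperbolic space $\mathbb{H}^m$ has local isometric immersions into
$\R^{2m-1}$, and its Gauss equation has no solution in lower codimension
\cite[Chapter~5]{dt2}. Hence, the least dimension of a Euclidean space into
which a piece of a generic analytic $M^n\subset\mathbb{H}^m$ can be smoothly
and isometrically immersed is $\min\{2m-1,\,n(n+1)/2\}$.}
\end{examples}

\section{Outline of the proof}

The idea is that, since $f$ is generic, $g$ must be able to follow every
perturbation of $f$. As the equations are overdetermined, this can only happen
if the velocity of $g$ at each point is an isometric image of the velocity of
$f$ at that same point. When $f$ sweeps out an open subset of $N$, the
immersion $g$ then sweeps out the extension $H$.

To make this precise, let $\cB$ be the ring of polynomials over $\cA$ in the
components of vector variables $g_I$, $|I|\geq 0$, that stand for $g$ and its
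derivatives. The total derivatives $D_1,\dots,D_n$ are commuting derivations
of $\cB$ that preserve $\cA$. An ideal is {\em differential\/} if they preserve
it. Fix a symmetric matrix $(h_{ij})$ over $\cA$, and set
$$
E_{ij}=\<g_i,g_j\>-h_{ij}\in\cB.
$$
A {\em solution\/} is a pair of smooth maps $(\varphi,g)$ on a nonempty open
subset of $\R^n$ such that $g$ is an immersion and all $E_{ij}[\varphi,g]$
vanish. We assume that $\det(h_{ij})\neq 0$ in $\cA$, since otherwise there are
no solutions. For Theorem~\ref{thm:main} we take
\begin{equation}\label{eq:h}
h_{ij}=\gamma(f_i,f_j),\qquad\mbox{where}\qquad f_i=e_i+\sum_a z^a_ie_a .
\end{equation}

Call a prime differential ideal $\p\subset\cB$ {\em admissible\/} if it
contains all $E_{ij}$, satisfies $\p\cap\cA=0$, and the field of fractions $L$
of $\cB/\p$ is formally real. The last condition means that a sum of squares in
$L$ vanishes only if each term does. We denote elements of $\cB$ and their
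images in $L$ by the same letters. The derivations $D_i$ extend to $L$, and
$g_1,\dots,g_n\in L^k$ are linearly independent.

The first of our four steps reduces the problem to admissible ideals.

\begin{proposition}\label{prop:1}
Let $\cC$ be a class of solutions that is closed under restriction to open
subsets. Then one of the following holds:
\begin{itemize}
\item[(a)] There is a nonzero $P\in\cA$ such that $P[\varphi]=0$ for all
$(\varphi,g)\in\cC$.
\item[(b)] There is an admissible ideal $\p$ such that, for each
$Q\in\cB\setminus\p$, some member of $\cC$ annihilates $\p$ and makes $Q$
nowhere zero.
\end{itemize}
\end{proposition}

From now on, fix an admissible ideal $\p$ and assume that $k<n(n+1)/2$. Let
$w^l$ be the components of $(z,g)$. For $P\in\cB$ and
$Z,\tilde Z\in L^p\times L^k$, define the elements of $L$
$$
P'Z=\sum\frac{\d P}{\d w^l_I}\,D^IZ^l
\quad\mbox{and}\quad
P''(Z,\tilde Z)=\sum\frac{\d^2P}{\d w^l_I\,\d w^{l'}_J}\,D^IZ^l\,D^J\tilde Z^{l'}.
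$$
We call $Z$ a {\em variation\/} if $P'Z=0$ for all $P\in\p$. The factor $L^p$
is identified with the span of the $e_a$ in $L^m$.

In the next three statements $h_{ij}$ is given by (\ref{eq:h}). The second step
is the main one. It produces variations that involve no derivatives.

\begin{proposition}\label{prop:2}
There are vectors $\tau_a\in L^k$ such that
\begin{equation}\label{eq:tau}
\<\tau_a,\tau_b\>=\gamma(e_a,e_b),\qquad \<g_i,\tau_a\>=\gamma(f_i,e_a),
\end{equation}
and $\chi(e_a,\tau_a)$ is a variation for every $\chi\in L$. Moreover, if
$W\colon L\to L^k$ is a linear differential operator such that $(0,W\chi)$ is a
variation for every $\chi\in L$, then $W=0$.
\end{proposition}

In the third step, these variations are shown to behave as partial derivatives
on $N$.

\begin{proposition}\label{prop:3}
The partial derivatives of $\cO$ extend to commuting derivations
$\d_1,\dots,\d_m$ of $L$ with the following properties:
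\begin{itemize}
\item[(i)] $D_i=\d_i+\sum_az^a_i\d_a$, $\;[D_i,\d_a]=0$, and $\d_az^b_I=0$ for
$|I|\geq 1$.
\item[(ii)] $\<\d_\mu g,\d_\nu g\>=\gamma(e_\mu,e_\nu)$.
\item[(iii)] The $z^a_i$ are algebraically independent over the subfield
$K\subset L$ generated by $\cO$ and the components of all the derivatives
$\d^Jg$, $|J|\geq 0$.
\end{itemize}
\end{proposition}

The last step says that the submanifold is noncharacteristic for a suitable
system of equations satisfied by the extension. Let $F_0$ denote the field of
fractions of $\cO$.

\begin{proposition}\label{prop:4}
There is $r\geq 1$ such that, if $U$ is the vector formed by the components of
all $\d^Jg$ with $|J|<r$, then every component of every $\d_aU$ is algebraic
over the field $F_0(z^b_i,U,D_1U,\dots,D_nU)$.
\end{proposition}

We now deduce the theorem. The four propositions are proved in
Sections~\ref{sec:1} to~\ref{sec:4}, after some preparation in
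Section~\ref{sec:tools}.\vspace{2ex}

\noindent{\em Proof of Theorem \ref{thm:main}:} We treat the general assertion
and the cases $(i)$ and $(ii)$ separately, and at the end multiply the
resulting polynomials. Let $\cC$ be the class of solutions, analytic ones in
case $(i)$, for which the assertion fails at every point. The points where it
holds form an open set, so alternative $(a)$ of Proposition~\ref{prop:1} gives
what we want. To exclude $(b)$, we must find for each admissible $\p$ some
$Q\notin\p$ such that the assertion holds for the solutions that annihilate
$\p$ and make $Q$ nowhere zero.

Any finite subset of $L$ lies in a ring $S=(\cB/\p)[1/Q]$. Choose $Q$ so that
$S$ contains the components of all $\d_ag$. By
Proposition~\ref{prop:3}-$(i)$ we have $\d_ag_I=D^I\d_ag$, and hence $S$ is
preserved by the $D_i$ and the $\d_\mu$. A solution as above, with domain $V$,
defines a ring homomorphism $S\to C^\infty(V)$, $\psi\mapsto\psi[\varphi,g]$,
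that carries $D_i$ to $\d/\d x^i$. For $t\in\R^p$, set
$$
\Psi(x,t)=(x,\varphi(x)+t)\qquad\mbox{and}\qquad
\hat\psi=\sum_J\frac{t^J}{J!}\,(\d^J\psi)[\varphi,g]\in C^\infty(V)[[t]],
$$
where $J$ only involves the indices $a$. The map $\psi\mapsto\hat\psi$ is a
ring homomorphism that carries $D_i$ to $\d/\d x^i$ and $\d_a$ to $\d/\d t^a$.
It sends $z^a_i$ to $\d\varphi^a/\d x^i$, and $c\in\cO$ to the Taylor series in
$t$ of $c\circ\Psi$. Proposition~\ref{prop:3} gives
$$
\<D_ig,D_jg\>=\gamma(f_i,f_j),\quad \<D_ig,\d_ag\>=\gamma(f_i,e_a),\quad
\<\d_ag,\d_bg\>=\gamma(e_a,e_b).
$$
Therefore $\hat g^*\<\,,\,\>=\Psi^*\gamma$ as formal series in $t$. By Borel's
lemma, $\hat g$ is the Taylor series in $t$ of a smooth map $\tilde g$. Then
$H=\tilde g\circ\Psi^{-1}$ proves the general assertion.

Consider case $(i)$. By Proposition~\ref{prop:4}, each component $\omega$ of
each $\d_aU$ satisfies in $L$ a relation
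$$
\Phi(z^b_i,U,D_1U,\dots,D_nU,\omega)=0\qquad\mbox{with}\qquad
\d\Phi/\d\omega\neq 0,
$$
where $\Phi$ is its minimal polynomial, multiplied so as to have coefficients
in $\cO$. Choose $Q$ so that $S$ also contains the inverses of the elements
$\d\Phi/\d\omega$. Fix $x_0\in V$, and regard $\hat U$ as a formal power series
in $(x-x_0,t)$. The analytic and the formal implicit function theorems turn
the above relations into equations
$$
\frac{\d\hat U}{\d t^a}=\mathcal{F}_a\Big(x,t,\hat U,\frac{\d\hat U}{\d x}\Big)
$$
with $\mathcal{F}_a$ analytic. The series $\hat U(x,0)$ converges, because
$\varphi$ and $g$ are analytic. Suppose that the restriction of $\hat U$ to
$t^a=\dots=t^m=0$ converges. Its restriction to $t^{a+1}=\dots=t^m=0$ is the
unique formal solution of the $a$-th equation with these initial data, so it
converges by the Cauchy--Kowalevski theorem. By induction $\hat U$ converges,
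and in particular so does $\hat g$. Thus $H=\hat g\circ\Psi^{-1}$ is analytic
and $H^*\<\,,\,\>=\gamma$.

Finally, consider case $(ii)$. For $X,Y\in L^m$, set
$$
\tau X=\sum X^\mu\d_\mu g\qquad\mbox{and}\qquad
\alpha(X,Y)=\sum X^\mu Y^\nu\d_\mu\d_\nu g.
$$
Differentiating $\<\d_\mu g,\d_\nu g\>=\delta_{\mu\nu}$, we find that $\alpha$
takes values in the orthogonal complement of the image of $\tau$, which has
dimension $k-m$, and that $\<\alpha(X,Y),\alpha(X',Y')\>$ is totally symmetric.
We use Moore's argument \cite{mo} over the field $K$. Choose $X\in K^m$ such
that $\alpha(X,\cdot)$ has maximal rank, and let $Y\in K^m$ be in its kernel.
For any $X'\in K^m$, the vector $\alpha(X',Y)$ lies in the image of
$\alpha(X,\cdot)$, since otherwise $\alpha(X+\lambda X',\cdot)$ would have
larger rank for all but finitely many $\lambda\in K$. It is also orthogonal to
that image, by the symmetry. Hence it vanishes, since $K$ is formally real.

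As $m-(k-m)\geq p$, we obtain $p$ independent vectors $Y_a\in K^m$ with
$\alpha(\cdot,Y_a)=0$. The determinant
$\det(f_1,\dots,f_n,Y_{n+1},\dots,Y_m)$ is a nonzero polynomial over $K$ in the
$z^a_i$, so it is nonzero in $L$ by Proposition~\ref{prop:3}-$(iii)$. Choose
$Q$ so that $S$ also contains its inverse and the components of the $Y_a$.
After evaluating on the solution, we can define $H$ near each point of $f(V)$
by
$$
H\Big(f(x)+\sum t^aY_a(x)\Big)=g(x)+\sum t^a\,\tau(x)Y_a(x).
$$
We have $D_ig=\tau f_i$ and
$D_i(\tau Y_a)=\alpha(f_i,Y_a)+\tau D_iY_a=\tau D_iY_a$. Therefore the
differential of $H$ at $f(x)+\sum t^aY_a(x)$ is the linear isometry $\tau(x)$.
\qed

\section{Variations and stresses}\label{sec:tools}

In this section the matrix $(h_{ij})$ is arbitrary.

If $Z$ is a variation, then $P\mapsto P'Z$ is a derivation from $\cB$ to $L$
that vanishes on $\p$. It therefore induces a derivation $\delta_Z$ of $L$.
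Since $(D_iP)'Z=D_i(P'Z)$, this derivation commutes with the $D_i$. It follows
that
\begin{equation}\label{eq:second}
\delta_Z(P'\tilde Z)=P'(\delta_Z\tilde Z)+P''(Z,\tilde Z)
\end{equation}
for all $P\in\cB$ and all $\tilde Z\in L^{p+k}$. If $\tilde Z$ is also a
variation, the symmetry of $P''$ shows that
$\delta_Z\tilde Z-\delta_{\tilde Z}Z$ is a variation and that
\begin{equation}\label{eq:bracket}
[\delta_Z,\delta_{\tilde Z}]=\delta_{\delta_Z\tilde Z-\delta_{\tilde Z}Z}.
\end{equation}

Let $\cD$ be the ring of differential operators $\sum c_ID^I$ with coefficients
in $L$. Since $L$ contains the polynomials in $x$, an operator is determined by
its action on $L$. The principal symbol of a nonzero operator is a homogeneous
polynomial in $L[\xi_1,\dots,\xi_n]$. For a vector or matrix of operators, the
order and the principal symbol refer to the largest order of an entry. The
graded ring of $\cD$ is $L[\xi]$, so $\cD$ is a left and right Noetherian
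domain. By Ore's theorem it has a skew field of fractions $\cQ$, in which any
finite set has a common denominator on the left and also one on the right.

Similarly, a bilinear operator
$(\chi,\psi)\mapsto\sum c_{IJ}D^I\chi\,D^J\psi$ is determined by its values on
$L\times L$. Its order is the largest value of $|I|+|J|$ that occurs, and its
principal symbol is the corresponding part of $\sum c_{IJ}\xi^I\eta^J$.
Composing it on the left with an element of $\cD$ with principal symbol $c$
multiplies its principal symbol by $c(\xi+\eta)$.

We regard each $P'$ as a row with $p+k$ entries in $\cD$. The $L$-linear span
$\cM$ of the rows $P'$, $P\in\p$, is a left $\cD$-module, because
$D_iP'=(D_iP)'$. Let $\cT$ be the set of columns $Z\in\cD^{p+k}$ such that
$\cM Z=0$. Thus $Z\in\cT$ if and only if $Z\chi$ is a variation for every
$\chi\in L$.

The next lemma is where the condition $\p\cap\cA=0$, that is, the genericity of
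$f$, enters.

\begin{lemma}\label{le:follow}
The module $\cM$ contains no nonzero row whose last $k$ entries vanish.
Moreover, for each $a$ there is a column $Z_a=(e_a\Theta_a,V_a)\in\cT$ with
$0\neq\Theta_a\in\cD$.
\end{lemma}

\proof The field of fractions of $\cA$ is a subfield of $L$. Since the
characteristic is zero, its derivation $\d/\d z^a_I$, where $|I|\geq 0$,
extends to a derivation $\delta$ of $L$. Applying $\delta$ to the equation
$P=0$, for $P\in\p$, gives
$$
\frac{\d P}{\d z^a_I}+\sum_{l,J}\frac{\d P}{\d g^l_J}\,\delta(g^l_J)=0 .
$$
This is an $L$-linear relation among the coefficients of $P'$ that does not
depend on $P$, so it holds for every row in $\cM$. It expresses each
coefficient of the first $p$ entries in terms of those of the last $k$, and the
first assertion follows.

Clearing denominators on the left, we see that the left vector space $\cQ\cM$
meets $\cQ^p\times 0$ trivially. Hence there is a left linear functional on
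$\cQ^{p+k}$ that vanishes on $\cQ\cM$ and restricts to the coordinate of index
$a$ on $\cQ^p\times 0$. It is given by multiplication on the right by a column
whose first block is $e_a$. Clearing the denominators of this column on the
right yields $Z_a$.\qed

The inequality $k<n(n+1)/2$ is used only in the following lemma. The operator
$R$ in it plays the role of an equilibrium stress of a framework.

\begin{lemma}\label{le:stress}
There is a nonzero symmetric matrix $R=(R^{ij})$ over $\cD$, with principal
symbol $(\sigma^{ij})$, such that
$$
B(Z,\tilde Z)=\sum_{i,j}R^{ij}E_{ij}''(Z,\tilde Z)\qquad\mbox{and}\qquad
\kappa(\xi,\eta)=2\sum_{i,j}\sigma^{ij}(\xi+\eta)\,\xi_i\eta_j
$$
have the following properties:
\begin{itemize}
\item[(i)] $B(Z,\tilde Z)=0$ if $Z$ is a variation and $E'_{ij}\tilde Z=0$ for
all $i,j$.
\item[(ii)] The polynomial $\kappa$ is nonzero, but $\kappa(\xi,\xi)=0$.
\end{itemize}
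\end{lemma}

\proof The last $k$ entries of the rows $E'_{ij}$, $i\leq j$, form $n(n+1)/2$
vectors in $\cQ^k$, which must be linearly dependent on the left. So there is a
nonzero symmetric matrix $R$ over $\cD$ such that the last $k$ entries of
$\sum R^{ij}E'_{ij}\in\cM$ vanish. By Lemma~\ref{le:follow},
\begin{equation}\label{eq:stress}
\sum_{i,j} R^{ij}E'_{ij}=0.
\end{equation}
Under the assumptions of $(i)$, equation (\ref{eq:second}) gives
$E_{ij}''(Z,\tilde Z)=-E'_{ij}(\delta_Z\tilde Z)$. Hence $(i)$ follows from
(\ref{eq:stress}).

We have $E'_{ij}(0,v)=\<g_i,D_jv\>+\<g_j,D_iv\>$, and the $g_i$ are
independent. Thus the terms of highest order in the last $k$ entries of
(\ref{eq:stress}) give $\sum_j\sigma^{ij}(\xi)\xi_j=0$ for all $i$. This
implies that $\kappa(\xi,\xi)=0$. It also implies that
$$
\kappa(\xi,\zeta-\xi)=-2\sum_{i,j}\sigma^{ij}(\zeta)\,\xi_i\xi_j,
$$
which is not zero, since $\sigma$ is symmetric and nonzero.\qed

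\section{Proof of Proposition \ref{prop:1}}\label{sec:1}

We use the following consequence of Ritt's division algorithm; see
\cite[Chapter~I, \S\S 9--10, and Chapter~IV, \S 9]{ko}.

\begin{lemma}\label{le:ritt}
Let $\p\subset\cB$ be a prime differential ideal with $\p\cap\cA=0$. Then there
are $P_1,\dots,P_s\in\p$ and $C_0\in\cB\setminus\p$ such that each element of
$\p$, after multiplication by a power of $C_0$, belongs to the differential
ideal of $\cB$ generated by $P_1,\dots,P_s$.
\end{lemma}

Here $P_1,\dots,P_s$ is a characteristic set of $\p$ over the field of
fractions of $\cA$, with denominators cleared, and $C_0$ is the product of
their initials and separants. The division takes place in $\cB$, and the
remainder of an element of $\p$ is zero.

Let $\cI\subset\cB$ be the ideal of elements that vanish on all members of
$\cC$. It is a radical differential ideal that contains the $E_{ij}$, and a sum
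of squares belongs to it only if each term does. Suppose that $(a)$ fails, that
is, $\cI\cap\cA=0$. Then $\cI$ is contained in a prime ideal disjoint from the
multiplicative set $\cA\setminus 0$. Inside it, choose a prime $\p$ that is
minimal over $\cI$. Since $\cI$ is radical and $\p$ is minimal,
\begin{equation}\label{eq:min}
\mbox{for each $P\in\p$ there is $C\notin\p$ such that $CP\in\cI$.}
\end{equation}
For such $P$ and $C$ we have $C^2D_iP=CD_i(CP)-CP\,D_iC\in\cI$, so
$D_iP\in\p$. If in addition $P=\sum G_l^2$, then $\sum(CG_l)^2\in\cI$, so
$CG_l\in\cI$ and $G_l\in\p$ for all $l$. Hence $\p$ is admissible.

Take $P_1,\dots,P_s$ and $C_0$ as in Lemma~\ref{le:ritt}, and use
(\ref{eq:min}) to choose $C_l\notin\p$ with $C_lP_l\in\cI$. If $Q\notin\p$,
then $QC_0C_1\cdots C_s\notin\cI$. After restriction, some member of $\cC$
makes this product nowhere zero. That member annihilates the $P_l$, hence
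their total derivatives, and hence all of $\p$. This is $(b)$.\qed

\section{Proof of Proposition \ref{prop:2}}

For $Z=(u,v)$ and $\tilde Z=(\tilde u,\tilde v)$ in $L^p\times L^k$, set
$G(Z,\tilde Z)=\<v,\tilde v\>-\gamma(u,\tilde u)$. By (\ref{eq:h}),
\begin{align}
E'_{ij}Z&=\<g_i,D_jv\>+\<g_j,D_iv\>-\gamma(f_i,D_ju)-\gamma(f_j,D_iu)+\cdots,
\label{eq:E1}\\
E''_{ij}(Z,\tilde Z)&=G(D_iZ,D_j\tilde Z)+G(D_jZ,D_i\tilde Z)+\cdots,
\label{eq:E2}
\end{align}
where the omitted terms have order zero in (\ref{eq:E1}) and order at most one
in (\ref{eq:E2}), and involve only $u$ and $\tilde u$.

Let $Z,\tilde Z\in\cD^{p+k}$ be nonzero columns of orders $r,\tilde r$ and with
principal symbols $Z(\xi),\tilde Z(\xi)$, and let $\rho$ be the order of $R$.
By (\ref{eq:E2}), the bilinear operator $B(Z\chi,\tilde Z\psi)$ has order at
most $\rho+2+r+\tilde r$, and its symbol of that order is
\begin{equation}\label{eq:symbol}
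\kappa(\xi,\eta)\,G(Z(\xi),\tilde Z(\eta)).
\end{equation}
If $Z,\tilde Z\in\cT$, this operator vanishes by Lemma~\ref{le:stress}-$(i)$.
Since $\kappa\neq 0$, we obtain
\begin{equation}\label{eq:null}
G(Z(\xi),\tilde Z(\eta))=0\qquad\mbox{for all nonzero }Z,\tilde Z\in\cT.
\end{equation}
As $L$ is formally real, the principal symbol of a nonzero element of $\cT$
therefore cannot have the form $(0,v(\xi))$. This proves the last assertion of
the proposition.

It also shows that, for the columns $Z_a$ of Lemma~\ref{le:follow}, the order
of $V_a$ does not exceed the order $r_a$ of $\Theta_a$. Write
$Z_a(\xi)=(\theta_a(\xi)e_a,v_a(\xi))$, where $\theta_a\neq 0$. Then
(\ref{eq:null}) reads
$$
\<v_a(\xi),v_b(\eta)\>=\gamma(e_a,e_b)\,\theta_a(\xi)\theta_b(\eta).
$$
Consequently, for all $\xi,\eta\in L^n$ the vector
$\theta_a(\eta)v_a(\xi)-\theta_a(\xi)v_a(\eta)$ is orthogonal to itself, and so
it vanishes. Hence $v_a(\xi)=\theta_a(\xi)\tau_a$ for some $\tau_a\in L^k$ that
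does not depend on $\xi$, and the first equation in (\ref{eq:tau}) holds.

Fix $a$, drop it from the notation, and set $Y=(e_a,\tau_a)$. We have shown that
$$
Z=Y\Theta+(0,W),
$$
where $W$ is either zero or of order less than $r$. It remains to prove the
second equation in (\ref{eq:tau}) and to get rid of $W$.

\begin{lemma}\label{le:Y}
The second equation in (\ref{eq:tau}) holds, and $E'_{ij}(\chi Y)=0$ for all
$\chi\in L$.
\end{lemma}

\proof By (\ref{eq:E1}),
$$
E'_{ij}(\chi Y)=c_iD_j\chi+c_jD_i\chi+c_{ij}\chi,
$$
where $c_i=\<g_i,\tau_a\>-\gamma(f_i,e_a)$ and $c_{ij}=c_{ji}\in L$. The
operator $E'_{ij}(0,W)$ has order at most $r$. So the terms of order $r+1$ in
$E'_{ij}Z=0$ give $(c_i\xi_j+c_j\xi_i)\theta(\xi)=0$, and all $c_i$ vanish. The
terms of order $r$ now give
$$
c_{ij}\,\theta(\xi)+\xi_i\beta_j(\xi)+\xi_j\beta_i(\xi)=0
$$
for certain polynomials $\beta_i$. Hence the quadratic form
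$\sum c_{ij}X^iX^j$ is divisible by the linear form $\sum\xi_iX^i$ for every
nonzero $\xi\in L^n$ with $\theta(\xi)\neq 0$. Since $n\geq 2$, infinitely many
of these linear forms are pairwise nonproportional. Thus $c_{ij}=0$.\qed

\begin{lemma}\label{le:W}
The operator $W$ vanishes.
\end{lemma}

\proof By Lemma~\ref{le:Y} and Lemma~\ref{le:stress}-$(i)$, for all
$\chi,\psi\in L$ we have
$$
B(Z\chi,Z\psi)=0=B(Z\chi,Y\Theta\psi).
$$
Since $B$ is symmetric and $(0,W)=Z-Y\Theta$, it follows that
\begin{equation}\label{eq:WY}
B((0,W\chi),(0,W\psi))=B(Y\Theta\chi,Y\Theta\psi).
\end{equation}
Now $G(Y,Y)=0$. Hence, by (\ref{eq:E2}), the bilinear operator
$E''_{ij}(\chi Y,\psi Y)$ has order at most one. Being symmetric in $\chi$ and
$\psi$, it is a linear combination of $\chi\psi$ and the $D_l(\chi\psi)$.
Therefore the right side of (\ref{eq:WY}) has the form
$$
C\big((\Theta\chi)(\Theta\psi)\big)\qquad\mbox{with }C\in\cD .
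$$

Suppose that $W\neq 0$, and let $w$ be its principal symbol. By
(\ref{eq:symbol}), the principal symbol of the left side of (\ref{eq:WY}) is
$\kappa(\xi,\eta)\<w(\xi),w(\eta)\>$, because both factors are nonzero
polynomials. In particular $C\neq 0$, and its principal symbol $c$ satisfies
$$
\kappa(\xi,\eta)\<w(\xi),w(\eta)\>=c(\xi+\eta)\,\theta(\xi)\,\theta(\eta).
$$
For $\eta=\xi$ the left side vanishes by Lemma~\ref{le:stress}-$(ii)$, whereas
the right side is the nonzero polynomial $c(2\xi)\theta(\xi)^2$. This is a
contradiction.\qed

We conclude that $\cM Y\Theta=0$. Since $\cD$ is a domain and $\Theta\neq 0$,
this gives $\cM Y=0$. Thus $\chi Y$ is a variation for every $\chi\in L$.\qed

\section{Proof of Proposition \ref{prop:3}}

Set $Y_a=(e_a,\tau_a)$. For $\chi\in L$, let $\delta^\chi_a$ be the derivation
of $L$ determined by the variation $\chi Y_a$, and let $\d_a=\delta^1_a$. On
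$\cO$, the derivation $\d_a$ is the partial derivative with respect to $z^a$.
It commutes with the $D_i$, annihilates $z^b_I$ for $|I|\geq 1$, and satisfies
$\d_ag=\tau_a$.

By (\ref{eq:bracket}), the bracket $[\d_a,\delta^\chi_b]$ is determined by the
variation
$$
(\d_a\chi)Y_b+(0,\;\chi\,\d_a\tau_b-\delta^\chi_b\tau_a).
$$
The first summand is a variation, and hence so is the second. The components
of $\tau_a$ are quotients of elements of $\cB$, so
$\chi\mapsto\delta^\chi_b\tau_a$ is a linear differential operator. By the last
assertion of Proposition~\ref{prop:2}, the second summand vanishes. Therefore
\begin{equation}\label{eq:comm}
[\d_a,\delta^\chi_b]=\delta_b^{\d_a\chi}.
\end{equation}
In particular, $[\d_a,\d_b]=0$.

Define $\d_i=D_i-\sum_az^a_i\d_a$. On $\cO$, this is the partial derivative
with respect to $x^i$. We have $[\d_i,\d_a]=0$ and
$[\d_i,\d_j]=\sum_a(D_jz^a_i-D_iz^a_j)\d_a=0$, so the $\d_\mu$ commute and
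satisfy $(i)$. The linear map $L^m\to L^k$ given by $e_\mu\mapsto\d_\mu g$
sends the basis $f_i,e_a$ to $g_i,\tau_a$. Hence $(ii)$ follows from $E_{ij}=0$
and (\ref{eq:tau}).

To prove $(iii)$, consider the subfield
$$
K'=\{\psi\in L:\ \delta^\chi_b\psi=\chi\,\d_b\psi\ \mbox{ for all $b$ and all }\chi\in L\}.
$$
It contains $\cO$ and the components of $g$. Let $\psi\in K'$. By
(\ref{eq:comm}),
$$
\delta^\chi_b\d_a\psi=\d_a(\chi\,\d_b\psi)-(\d_a\chi)\d_b\psi=\chi\,\d_b\d_a\psi .
$$
Using this and $\delta^\chi_bz^a_i=\delta_{ab}D_i\chi$, we also get
$$
\delta^\chi_b\d_i\psi=D_i(\chi\,\d_b\psi)-(D_i\chi)\d_b\psi
-\chi\sum_az^a_i\d_b\d_a\psi=\chi\,\d_b\d_i\psi .
$$
Hence $K'$ is preserved by all $\d_\mu$, and so $K\subset K'$.

It follows that the derivation $\delta^{x^j}_b-x^j\d_b$ vanishes on $K$. It
sends $z^b_j$ to $1$ and every other $z^a_i$ to $0$. These derivations would
lower the degree of any nontrivial polynomial relation over $K$ among the
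$z^a_i$, so there is no such relation.\qed

\section{Proof of Proposition \ref{prop:4}}\label{sec:4}

Let $L_r\subset L$ be the field generated over $F_0$ by the $z^a_I$ and the
components of the $g_I$ with $|I|\leq r$. Choose $c\geq 1$ such that $L_c$
contains the components of all $\d_ag$. Proposition~\ref{prop:3}-$(i)$ gives
$\d_\mu L_r\subset L_{r+c}$. Hence the components of the $\d^Jg$ with
$|J|\leq r$ lie in $L_{cr}$, whose transcendence degree over $F_0$ is $O(r^n)$.

Let $\Omega$ be the $K$-vector space of K\"ahler differentials of $K$ over
$F_0$, and let $\Omega_r$ be the subspace spanned by the differentials of the
components of the $\d^Jg$ with $|J|\leq r$. In characteristic zero, elements
are algebraically independent if and only if their differentials are linearly
independent. Therefore
\begin{equation}\label{eq:growth}
\dim_K\Omega_r=O(r^n).
\end{equation}
Since the $\d_\mu$ preserve $F_0$ and $K$, they act on $\Omega$ by
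$\d_\mu(\psi\,d\chi)=(\d_\mu\psi)\,d\chi+\psi\,d(\d_\mu\chi)$; see \cite{jo}.
They induce commuting $K$-linear maps $\zeta_\mu$ of degree one on
$$
\Gamma=\bigoplus_{r\geq 0}\Omega_r/\Omega_{r-1},\qquad\Omega_{-1}=0 .
$$
This makes $\Gamma$ a graded module over $K[\zeta_1,\dots,\zeta_m]$, generated
by $k$ elements of degree zero. By (\ref{eq:growth}), its support in the
projective space $\mathbb{P}^{m-1}$ has dimension at most $n-1$.

The linear subspaces of codimension $n$ that meet this support thus form a
proper closed subset of the Grassmannian, defined over $K$. By
Proposition~\ref{prop:3}-$(iii)$, the subspace cut out by the forms
$$
\xi_i=\zeta_i+\sum_az^a_i\zeta_a,\qquad 1\leq i\leq n,
$$
does not belong to that subset. Hence the quotient of $\Gamma\otimes_KL$ by
$\sum_i\xi_i(\Gamma\otimes_KL)$ has empty projective support, and so it
vanishes in some degree $r\geq 1$.

Define $U$ with this $r$, and let $\omega$ be a component of some $\d_aU$. In
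the space of differentials of $L$ over $F_0$, the element $d\omega$ is then a
linear combination of the components of $dU$ and of
$$
d(\d_iU)+\sum_bz^b_i\,d(\d_bU)=d(D_iU)-\sum_b(\d_bU)\,dz^b_i .
$$
Therefore $\omega$ is algebraic over $F_0(z^b_i,U,D_1U,\dots,D_nU)$.\qed

\section{Proofs of Corollary \ref{cor:sharp} and Theorem \ref{thm:affine}}

\subsection{Proof of Corollary \ref{cor:sharp}}

By Theorem~\ref{thm:main}-$(i)$, there is no analytic genuine deformation for
$q<n(n-1)/2$. We show that, for $q=n(n-1)/2$, every analytic $f$ has one near
any point $x_0$.

Fix an orthonormal basis $X_1,\dots,X_n$ of $T_{x_0}M$. Let $\mathcal{U}$ be
the set of symmetric bilinear maps
$\alpha\colon T_{x_0}M\times T_{x_0}M\to\R^q$ for which the vectors
$\alpha(X_i,X_j)$, $i\leq j<n$, form a basis of $\R^q$. Denote by $R_\alpha$
the curvature tensor that the Gauss equation assigns to $\alpha$. The proof of
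the Janet--Cartan theorem in \cite[Chapter~III, \S 3]{bcg} establishes two
facts. First, $\alpha\mapsto R_\alpha$ is a surjective submersion from
$\mathcal{U}$ onto the space of algebraic curvature tensors. Second, if
$\alpha\in\mathcal{U}$ and $R_\alpha$ is the curvature tensor $R_{x_0}$ of the
analytic manifold $M^n$, then $\alpha$ is the second fundamental form at $x_0$
of a local analytic isometric immersion into $\R^{n+q}$.

Choose $\alpha_0\in\mathcal{U}$ with $R_{\alpha_0}=0$, and
$\alpha_\epsilon\in\mathcal{U}$ with $R_{\alpha_\epsilon}=\epsilon^2R_{x_0}$
and $\alpha_\epsilon\to\alpha_0$ as $\epsilon\to 0$. Let $g$ be an isometric
immersion with second fundamental form $\alpha_\epsilon/\epsilon$ at $x_0$. The
image of $\alpha_0$ spans $\R^q$. Hence, if $\epsilon$ is small, on a
neighborhood of $x_0$ the shape operators satisfy
$$
\|A^g_\eta\|>\|A^f_\xi\|
$$
for all unit normal vectors $\eta$ of $g$ and $\xi$ of $f$. If we had
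$f=F\circ j$ and $g=G\circ j$ on an open subset of that neighborhood, as in the
Introduction, then the images under $F_*$ and $G_*$ of a unit normal vector of
$j$ would have equal shape operators. Thus $g$ is genuine.\qed

\subsection{Proof of Theorem \ref{thm:affine}}

Let $N$ be the product of the given open set with $\R^p$, and let
$h_{ij}\in\cA$ be the components of $h_0+\Lambda\varphi$. By
Proposition~\ref{prop:1}, applied to the class of all solutions, it suffices to
show that there is no admissible ideal. Suppose that there is one. Since
$h_{ij}$ is affine in $z$ and its derivatives,
$$
E''_{ij}((u,v),(\tilde u,\tilde v))=\<D_iv,D_j\tilde v\>+\<D_jv,D_i\tilde v\>.
$$
Let $Z_a=(e_a\Theta_a,V_a)$ be as in Lemma~\ref{le:follow}. If $V_a$ were
nonzero, with principal symbol $v$, then $B(Z_a\chi,Z_a\psi)$ would have the
nonzero principal symbol $\kappa(\xi,\eta)\<v(\xi),v(\eta)\>$, contrary to
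Lemma~\ref{le:stress}-$(i)$. Hence $V_a=0$. The equations $E'_{ij}Z_a=0$ then
reduce to $\Lambda e_a\Theta_a=0$. Since $\cD$ is a domain and $a$ is
arbitrary, we get $\Lambda=0$, a contradiction.\qed

\end{document}
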